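\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\PP{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp conditions for common hypercyclicity of operator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(T_a)_{a\in\RR^d}$ be an operator group with Bayart's uniform mixing
property. We characterize the real or complex sequences $(\lambda_n)$ tending
to infinity for which the sequences of operators $(T_{\lambda_na})_n$,
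$a\neq0$, share a hypercyclic vector. The characterization is new even for
translations of entire functions. For $\lambda_n=n$, we replace uniform mixing
by a strictly weaker quantitative condition, whose rate is optimal. For
$\lambda_n=q^n$, we show that a compact set of parameters admits a common
hypercyclic vector if and only if it has no uniformly perfect subset.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\neq\{0\}$ be a separable $F$-space. A vector $f\in X$ is hypercyclic for
a sequence $(T_n)$ of operators on $X$ when $\{T_nf;\ n\geq1\}$ is dense. We
write $HC(T_n)$ for the set of these vectors, and $HC(T)$ when $T_n=T^n$; see
\cite{BM} for background. Throughout the paper, $(T_a)_{a\in\RR^d}$ is a
strongly continuous operator group on $X$ and $(\lambda_n)$ is a sequence of
nonzero scalars with $|\lambda_n|\to+\infty$. The scalars are real; they may
also be complex if $d$ is even and $\RR^d$ is identified with $\CC^{d/2}$.
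Given $K\subset\RR^d\setminus\{0\}$, we want to decide whether
$\bigcap_{a\in K}HC(T_{\lambda_na})$ is nonempty. Earlier work on this problem
falls into two groups.

\begin{itemize}
\item Translations $\tau_af=f(\cdot+a)$ on $H(\CC)$. Costakis and Sambarino
\cite{CS} found a common hypercyclic vector for $\lambda_n=n$ and
$K=\CC\setminus\{0\}$. Tsirivas obtained the same conclusion when
$|\lambda_{n+1}/\lambda_n|\to1$ \cite{Ts1}, and also \cite{Ts2} under a
condition $(\Sigma)$ introduced by Costakis \cite{Cos}: for every $M>0$, some
subsequence $(\mu_n)$ satisfies $|\mu_{n+1}|-|\mu_n|>M$ and
$\sum_n1/|\mu_n|=+\infty$. In \cite{Ts3} he weakened the last requirement to
$\limsup_n|\mu_n|\sum_{k\geq n}1/|\mu_k|=+\infty$, calling this condition (C),
but only for $K$ a circle centered at $0$. He also pointed out there the
problem of characterizing the sequences which work for $K=\CC\setminus\{0\}$.
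Sequences with $\liminf|\lambda_{n+1}/\lambda_n|>2$ do not \cite{CTV}.

\item General groups. Say that a finite set $S\subset\RR^d$ is
\emph{$C$-sparse} if its points have norm at least $C$ and mutual distances at
least $C$. Following Bayart \cite{Bay}, the group has the \emph{uniform mixing
property} if, for all nonempty open $U,V\subset X$, there is $C>0$ such that
\begin{equation}\label{EQMIX}
U\cap\bigcap_{s\in S}T_{-s}(V)\neq\varnothing
\end{equation}
for every $C$-sparse set $S$. The main theorem of \cite{Bay} states that
$\bigcap_{a\neq0}HC(T_a)$ is then residual. More generally, so is
$\bigcap_{a\neq0}HC(T_{\lambda_na})$ if $(\lambda_n)$ is positive, increasing
and has property (SG): for every $B>0$, there are $q>1$ and a subsequence
$(\mu_n)$ with $\mu_{n+1}\geq q\mu_n$ and $\mu_n\sum_{k>n}1/\mu_k>B$ for all
$n$. Bayart also proved that finite unions of positive lacunary sequences
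fail, already when $K$ is a segment.
\end{itemize}

These results leave a gap between the sufficient and the necessary conditions.
We close it. A set is \emph{$r$-separated} if its points have mutual distances
at least $r$. For $L\geq1$, let
\[
N(L)=\max\big\{\#E;\ E\subset\{\lambda_n;\ L\leq|\lambda_n|\leq2L\},\
E\textrm{ is $1$-separated}\big\}.
\]
We call $(\lambda_n)$ \emph{thick} if $N$ is unbounded, and \emph{thin}
otherwise. A nonempty compact set $F\subset\RR^d$ is \emph{uniformly perfect}
if there are $\gamma\in(0,1)$ and $r_*>0$ such that, for all $x\in F$ and
$r\in(0,r_*]$, some $y\in F$ satisfies $\gamma r\leq|x-y|\leq r$. Segments,
circles and the ternary Cantor set are examples. Our main result is the
following.

\begin{theorem}\label{THMSEQ}
Assume that $(T_a)_{a\in\RR^d}$ has the uniform mixing property. The following
are equivalent:
\begin{enumerate}[\rm(i)]
\item $(\lambda_n)$ is thick;
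\item $\bigcap_{a\neq0}HC(T_{\lambda_na})$ is residual in $X$;
\item $\bigcap_{a\neq0}HC(T_{\lambda_na})$ is nonempty;
\item $\bigcap_{a\in F}HC(T_{\lambda_na})$ is nonempty for some uniformly
perfect set $F\subset\RR^d\setminus\{0\}$.
\end{enumerate}
\end{theorem}

The translation group on $H(\CC)$ has the uniform mixing property by Runge's
theorem \cite[Section 3.2]{Bay}. Hence \emph{there is an entire function $f$
such that $\{f(\cdot+\lambda_na);\ n\geq1\}$ is dense in $H(\CC)$ for every
$a\neq0$ if and only if $(\lambda_n)$ is thick}. For increasing positive
sequences, thickness amounts to condition (C). So that condition, known to
suffice for $H(\CC)$ and a circle, turns out to be the exact one for all
parameters and all uniformly mixing groups. For complex sequences, the answer
cannot be read from the moduli $|\lambda_n|$ (Example \ref{EXCOMPLEX}).

\medskip

We also weaken the assumption on the group, by letting the constant $C$ grow
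with the size of $S$. For $R\geq1$, define the \emph{mixing gap}
\[
\rho_{U,V}(R)=\inf\big\{C\geq1;\ \eqref{EQMIX}\textrm{ holds for every
$C$-sparse set }S\subset\overline B(0,R)\big\}.
\]
Then $1\leq\rho_{U,V}(R)\leq R$, and \eqref{EQMIX} holds for the $C$-sparse
subsets of $\overline B(0,R)$ as soon as $C>\rho_{U,V}(R)$. Uniform mixing
means that every function $\rho_{U,V}$ is bounded.

\begin{theorem}\label{THMGAP}
\begin{enumerate}[\rm(a)]
\item Assume that, for all nonempty open $U,V\subset X$,
\[
\limsup_{R\to+\infty}\frac{R}{\rho_{U,V}(R)^d}=+\infty.
\]
Then $\bigcap_{a\neq0}HC(T_a)$ is residual in $X$.
\item Assume that, for all nonempty open $U,V\subset X$ and all $\kappa\geq1$,
\[
\limsup_{L\to+\infty}
\frac{N(L)}{\rho_{U,V}(\kappa L)^d\,\log(N(L)+2)}=+\infty.
\]
Then $\bigcap_{a\neq0}HC(T_{\lambda_na})$ is residual in $X$.
\end{enumerate}
\end{theorem}

Thus $\rho_{U,V}(R)=o(R^{1/d})$ can replace $\rho_{U,V}(R)=O(1)$ in the main
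theorem of \cite{Bay}. This is optimal: for every $d\geq2$, there is a group
with $\rho_{U,V}(R)=O(R^{1/d})$ for all $U,V$ and without a common hypercyclic
vector. In the same way, (b) is optimal except possibly for the logarithm. As
an application, the decay condition $\|T_af\|=O(|a|^{-p})$ on a dense set,
used in \cite{Bay} with $p>d$, is enough when $p>d-1$.

\medskip

For thin sequences, it remains to find the good parameter sets. Bayart asked
\cite[Question 4.10]{Bay} whether, for $\lambda_n=q^n$, the existence of a
common hypercyclic vector links $q$ to the Hausdorff dimension of $K$. For
families such as weighted shifts, dimension does play a central role
\cite{BCM,CEMM}. Here the criterion is of another nature, and it does not
depend on $q$.

\begin{theorem}\label{THMSET}
Assume that $(T_a)_{a\in\RR^d}$ has the uniform mixing property, that
$(\lambda_n)$ is thin and that $\sup_n|\lambda_{n+1}/\lambda_n|<+\infty$. Let
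$K\subset\RR^d\setminus\{0\}$ be $\sigma$-compact. Then
$\bigcap_{a\in K}HC(T_{\lambda_na})$ is empty if $K$ contains a uniformly
perfect set, and residual otherwise.
\end{theorem}

The reduction of the problem to a covering problem is taken from \cite{Bay}.
What changes is the construction of the coverings. Bayart builds them one
coordinate at a time, by splitting the sequence repeatedly. For $\lambda_n=n$
we simply use a lattice, as in P\'olya's orchard problem \cite{Pol}. For a
general sequence we choose the covering at random, using only the terms
$\lambda_n$ in a single dyadic range, and we conclude with the Lov\'asz local
lemma. Erd\H os and Lov\'asz \cite{EL} used that lemma to meet all translates
of a finite set, and Alon \cite{Alon} used it to construct separated sets
passing close to all long segments. We adapt their idea to dilates.

Theorem \ref{THMGAP} is proved in Section \ref{SECCOV}, and its sharpness is
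discussed in Section \ref{SECEX}. Section \ref{SECOBS} completes the proof of
Theorem \ref{THMSEQ}, and Section \ref{SECGEO} is devoted to Theorem
\ref{THMSET}. Statements of \cite{Bay} are numbered as in the arXiv version of
March 2015.

\section{The mixing gap and sparse coverings}\label{SECCOV}

\subsection{From coverings to hypercyclic vectors}

We denote by $|\cdot|$ the Euclidean norm, by $B(x,r)$ and $\overline B(x,r)$
the open and closed balls, and we set
\[
K_b=\{a\in\RR^d;\ 1/b\leq|a|\leq b\},\qquad b\geq1.
\]
By the Banach--Steinhaus theorem, the map $(a,f)\mapsto T_af$ is jointly
continuous. Comparing volumes shows that a ball of radius $r$ in $\RR^d$
contains at most $(1+2r/\delta)^d$ points of a $\delta$-separated set. In
particular $N(L)\leq(5L)^d$, so that $(\lambda_n)$ is thick exactly when
$\limsup_{L\to+\infty}N(L)=+\infty$.

\begin{definition}
A set $S\subset\RR^d$ \emph{$\veps$-intercepts} $K$ if, for each $a\in K$,
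there are $n\geq1$ and $s\in S$ with $|\lambda_na-s|<\veps$.
\end{definition}

The next lemma is a variant of \cite[Theorem 2.2]{Bay}.

\begin{lemma}\label{LEMBAIRE}
Let $K\subset\RR^d\setminus\{0\}$ be compact. Suppose that, for all nonempty
open $U,V\subset X$ and all sufficiently small $\veps>0$, some finite set $S$
satisfies \eqref{EQMIX} and $\veps$-intercepts $K$. Then
$\bigcap_{a\in K}HC(T_{\lambda_na})$ is a dense $G_\delta$ subset of $X$.
\end{lemma}

\begin{proof}
Let $(V_j)$ be a countable base of nonempty open sets. The set under
consideration is the intersection of the sets
\[
O_j=\{f\in X;\ \forall a\in K,\ \exists n\geq1,\ T_{\lambda_na}f\in V_j\},
\]
which are open by joint continuity and compactness of $K$. Fix $j$ and a
nonempty open set $U$. Joint continuity provides a nonempty open set $V$ such
that $T_t(V)\subset V_j$ whenever $|t|$ is small enough, say $|t|<\veps$.
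After decreasing $\veps$, we may take $S$ as in the statement, and $f\in U$
with $T_sf\in V$ for all $s\in S$. If $a\in K$ and $|\lambda_na-s|<\veps$ with
$s\in S$, then $T_{\lambda_na}f=T_{\lambda_na-s}T_sf\in V_j$. Hence
$f\in U\cap O_j$. So each $O_j$ is dense, and Baire's theorem applies.
\end{proof}

\subsection{Lattice coverings}

For the sequence of all integers, Dirichlet's pigeonhole argument gives what
we need.

\begin{lemma}\label{LEMLATTICE}
Let $\lambda_n=n$, $b\geq1$, $0<\veps<1/b$ and $C\geq1$. The $C$-sparse set
\[
S=\big\{s\in C\ZZ^d;\ 0<|s|\leq2b\,(2\sqrt d\,C/\veps)^d\big\}
\]
$\veps$-intercepts $K_b$.
\end{lemma}

\begin{proof}
Let $a\in K_b$ and $Q=\lceil\sqrt d\,C/\veps\rceil\leq2\sqrt d\,C/\veps$.
Divide $\RR^d/C\ZZ^d$ into $Q^d$ half-open cubes of side $C/Q$. Two of the
points $0,a,\dots,Q^da$ fall in the same cube. Therefore there are
$1\leq n\leq Q^d$ and $s\in C\ZZ^d$ with $|na-s|<\sqrt d\,C/Q\leq\veps$. Since
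$|na|\geq1/b>\veps$, we have $s\neq0$. Finally
$|s|\leq bQ^d+1\leq2bQ^d$, so $s\in S$.
\end{proof}

\subsection{Random coverings}

We use the local lemma in the following form (\cite{EL},
\cite[Corollary 5.1.2]{AS}). \emph{Consider finitely many events, each of
probability at most $\pi_0$, and each mutually independent of all the others
except at most $\Delta$ of them. If $e\pi_0(\Delta+1)\leq1$, then with
positive probability none of them occurs.}

\begin{proposition}\label{PROPRANDOM}
Let $b\geq1$, $0<\veps<1/(2b)$ and $c=\big(\veps/(100\sqrt d)\big)^d$. Let
$L\geq1$ and let $\mu_1,\dots,\mu_m$ be scalars with $L\leq|\mu_i|\leq2L$ and
$|\mu_i-\mu_j|\geq1$ for $i\neq j$. Let $C\geq1$ satisfy
\begin{equation}\label{EQSIZE}
C^d\log(m+2)\leq cm.
\end{equation}
Then there is a $C$-sparse set $S\subset\overline B(0,3bL)$ such that, for
each $a\in K_b$, one has $|\mu_ia-s|<\veps$ for some $i\leq m$ and some
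$s\in S$.
\end{proposition}

The important point is that \eqref{EQSIZE} does not involve $L$.

\begin{proof}
Note that \eqref{EQSIZE} forces $m\geq1$, hence $C^d\leq cm$.

\smallskip
\emph{Step 1: discretization.} Let $\eta=\veps/\sqrt d$, and call the points
of $\eta\ZZ^d$ \emph{sites}. Let $P$ be a maximal $\veps/(4L)$-separated
subset of $K_b$; it is finite. For $x\in P$ and $i\leq m$, fix a site $z_i(x)$
with $|z_i(x)-\mu_ix|\leq\veps/2$. For a given $x$, the $m$ sites $z_i(x)$ are
distinct, because $|\mu_ix-\mu_jx|\geq1/b>\veps$ for $i\neq j$.

\smallskip
\emph{Step 2: a random separated set.} Let
\[
M=\lceil4C/\eta\rceil^d\leq(5\sqrt d\,C/\veps)^d.
\]
Mark the sites independently, each with probability $1/M$. Let $\Sigma$ be the
set of marked sites $z$ such that $B(z,C)$ contains no other marked site. This
set is always $C$-separated. For $x\in P$, let $E_x$ be the event that none of
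$z_1(x),\dots,z_m(x)$ belongs to $\Sigma$.

\smallskip
\emph{Step 3: the probability of $E_x$.} For $k\in\ZZ^d$, set
\[
Q_k=2Ck+[0,2C)^d,\qquad Q_k^*=2Ck+[-C,3C)^d.
\]
The cubes $Q_k$ partition $\RR^d$, and $Q_k^*$ contains at most $M$ sites. For
a site $z\in Q_k$, let $A_z$ be the event that $z$ is marked and no other site
of $Q_k^*$ is. Since $B(z,C)\subset Q_k^*$, this event implies $z\in\Sigma$.
Moreover
\[
\PP(A_z)\geq\frac1M\Big(1-\frac1M\Big)^{M-1}\geq\frac1{eM}.
\]
For distinct sites of the same $Q_k$, the events $A_z$ are disjoint. Thus, if
$Q_k$ contains $m_k$ of the sites $z_i(x)$, the probability that $A_z$ fails
for all these $m_k$ sites is at most $1-m_k/(eM)$.

As $\sum_km_k=m$, there is a coset $\Gamma$ of $2\ZZ^d$ in $\ZZ^d$ with
$\sum_{k\in\Gamma}m_k\geq2^{-d}m$. The cubes $Q_k^*$, $k\in\Gamma$, are
pairwise disjoint. By independence and \eqref{EQSIZE},
\[
\PP(E_x)\leq\prod_{k\in\Gamma}\Big(1-\frac{m_k}{eM}\Big)
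\leq\exp\Big(-\frac{m}{2^deM}\Big)
\leq\exp\Big(-\frac{10^d}{e}\log(m+2)\Big)\leq m^{-3}.
\]

\smallskip
\emph{Step 4: dependence.} The event $E_x$ is determined by the marks in
$\Omega_x=\bigcup_iB(\mu_ix,2C)$. It is therefore mutually independent of the
family of all $E_y$ with $\Omega_y\cap\Omega_x=\varnothing$. If $\Omega_y$
meets $\Omega_x$, then $|\mu_jy-\mu_ix|<4C$ for some $i,j$, and so
$y\in B(\mu_j^{-1}\mu_ix,4C/L)$. Each of these $m^2$ balls contains at most
$(1+32C/\veps)^d$ points of $P$. Hence the number of such $y\in P$, including
$x$ itself, is at most
\[
m^2(33C/\veps)^d\leq c\,(33/\veps)^dm^3\leq0.33\,m^3.
\]
Since $0.33\,e<1$, the local lemma yields a marking for which no $E_x$ occurs.

\smallskip
\emph{Step 5: conclusion.} For this marking, let $S$ be the set of those sites
$z_i(x)$, $x\in P$, $i\leq m$, which belong to $\Sigma$. It is finite and
$C$-separated. Given $a\in K_b$, maximality of $P$ gives $x\in P$ with
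$|a-x|<\veps/(4L)$. There is $i$ with $z_i(x)\in S$, and then
\[
|\mu_ia-z_i(x)|\leq2L|a-x|+\veps/2<\veps.
\]
Every $s\in S$ satisfies $L/b-\veps/2\leq|s|\leq2bL+\veps/2$, hence
$L/(2b)\leq|s|\leq3bL$. Finally $C^d\leq cm\leq c(5L)^d$ gives
$C\leq\veps L/20\leq L/(2b)$. Thus $S$ is $C$-sparse.
\end{proof}

\subsection{Existence of common hypercyclic vectors}

\begin{proof}[Proof of Theorem \ref{THMGAP}]
Since $\RR^d\setminus\{0\}=\bigcup_{b\in\NN}K_b$, it is enough to check the
assumption of Lemma \ref{LEMBAIRE} for $K_b$. Fix $U$, $V$ and
$0<\veps<1/(2b)$, and write $\rho=\rho_{U,V}$.

(a) Choose $R\geq1$ with $2b\,(4\sqrt d\,\rho(R)/\veps)^d\leq R$ and set
$C=2\rho(R)$. The set $S$ of Lemma \ref{LEMLATTICE} $\veps$-intercepts $K_b$.
It is $C$-sparse and contained in $\overline B(0,R)$, so it satisfies
\eqref{EQMIX}.

(b) Let $c$ be as in Proposition \ref{PROPRANDOM}. The assumption with
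$\kappa=3b$ gives $L\geq1$ such that $m=N(L)$ and $C=2\rho(3bL)$ satisfy
\eqref{EQSIZE}. Apply the proposition to $m$ terms of $(\lambda_n)$ realizing
$N(L)$. The resulting set $S$ $\veps$-intercepts $K_b$. It is $C$-sparse and
contained in $\overline B(0,3bL)$, so it satisfies \eqref{EQMIX}.
\end{proof}

When every $\rho_{U,V}$ is bounded and $(\lambda_n)$ is thick, the assumption
of (b) holds. This proves the implication (i)$\Rightarrow$(ii) of Theorem
\ref{THMSEQ}.

\begin{question}
Can the logarithm be removed from Theorem \ref{THMGAP}\,{\rm(b)}?
\end{question}

\section{Examples}\label{SECEX}

\subsection{Thick sequences}

Suppose that $N\leq m$. A subsequence with $|\mu_{n+1}|-|\mu_n|\geq1$ for
large $n$ then satisfies $|\mu_n|\sum_{k\geq n}1/|\mu_k|\leq2m$ for large $n$,
as one sees by summing over dyadic ranges. Hence each of $(\Sigma)$, (C) and
(SG) implies thickness, and so does $|\lambda_{n+1}/\lambda_n|\to1$.
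Conversely, an increasing positive thick sequence satisfies (C): choose widely
spaced ranges $[L,2L]$ with $N(L)\to+\infty$, and keep one point out of
$\lceil M\rceil+1$ in a largest $1$-separated subset of each.

For an increasing sequence of positive integers, $N\leq m$ implies
$\lambda_{n+m}>2\lambda_n$. Such a sequence is therefore thin exactly when it
is a finite union of lacunary sequences. So, for integers, Theorem
\ref{THMSEQ} says that the obstruction of \cite[Remark 4.7]{Bay} is the only
one.

\begin{example}
Let $(\lambda_n)$ enumerate the integers $k!+j$, $k\geq3$, $0\leq j\leq k$, in
increasing order. It is thick, since $N(k!)\geq k+1$. However,
$\sum1/\lambda_n$ converges and no subsequence has ratios tending to $1$.
Property (SG) fails too. Indeed, a subsequence with $\mu_{n+1}\geq q\mu_n$,
$q>1$, has at most one term in each block $[k!,k!+k]$ for large $k$, which
forces $\mu_n\sum_{l>n}1/\mu_l\to0$.
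\end{example}

\begin{example}\label{EXCOMPLEX}
Let $(\lambda_n)$ enumerate the numbers $2^ke^{2\pi ij/k}$, $k\geq2$,
$0\leq j<k$. This sequence is thick, while $(|\lambda_n|)$ is thin and (C)
fails. By Theorem \ref{THMSEQ}, $\bigcap_{a\neq0}HC(\tau_{\lambda_na})$ is
residual in $H(\CC)$, whereas $\bigcap_{a\neq0}HC(\tau_{|\lambda_n|a})$ is
empty.
\end{example}

\subsection{A decay condition}

The mixing gap can be estimated by the construction of
\cite[Proposition 3.1]{Bay}. Let $\|\cdot\|$ be an $F$-norm defining the
topology of $X$.

\begin{proposition}\label{PROPDECAY}
Let $0<p<d$. Suppose that, for each $f$ in a dense set $D\subset X$, there is
$A_f>0$ with $\|T_af\|\leq A_f|a|^{-p}$ whenever $|a|\geq1$. Then
$\rho_{U,V}(R)=O(R^{1-p/d})$ for all nonempty open $U,V\subset X$.
Consequently, if $\alpha\geq1$ and $p>d-1/\alpha$, then
$\bigcap_{a\neq0}HC(T_{n^\alpha a})$ is residual. In particular,
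$\bigcap_{a\neq0}HC(T_a)$ is residual if $p>d-1$.
\end{proposition}

\begin{proof}
Let $C,R\geq1$ and let $S'\subset\overline B(0,2R)$ be $C$-sparse. The balls
$B(t,C/2)$, $t\in S'$, are disjoint and contained in $B(0,3R)$, and
$|x|\leq2|t|$ on $B(t,C/2)$. Hence
\begin{equation}\label{EQSUM}
\sum_{t\in S'}|t|^{-p}\leq\frac{2^p}{\mathrm{vol}\,B(0,C/2)}
\int_{|x|\leq3R}|x|^{-p}\,dx=c_{d,p}\,C^{-d}R^{d-p}.
\end{equation}
Choose $g\in U\cap D$, $h\in V\cap D$ and $\delta>0$ such that the open balls
of radius $\delta$ about $g$ and $h$ lie in $U$ and $V$ respectively. Set
$A=\max(A_g,A_h)$. Given a $C$-sparse set $S\subset\overline B(0,R)$, let
$f=g+\sum_{s\in S}T_{-s}h$. For $t\in S$,
\[
T_tf-h=T_tg+\sum_{s\in S\setminus\{t\}}T_{t-s}h.
\]
The sets $-S$ and $\{t-s;\ s\in S\cup\{0\},\ s\neq t\}$ are $C$-sparse subsets
of $\overline B(0,2R)$. By \eqref{EQSUM}, both $\|f-g\|$ and $\|T_tf-h\|$ are
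at most $Ac_{d,p}C^{-d}R^{d-p}$. This is less than $\delta$ when $C$ is a large
enough constant multiple of $R^{1-p/d}$, which proves the first assertion.

For $\lambda_n=n^\alpha$ we have $N(L)\sim(2^{1/\alpha}-1)L^{1/\alpha}$, while
$\rho_{U,V}(\kappa L)^d=O(L^{d-p})$. So Theorem \ref{THMGAP}\,(b) applies when
$d-p<1/\alpha$.
\end{proof}

\subsection{Weighted translations}

We now show that these exponents cannot be improved. For $0<p<d$, let
$X_p=L^1\big(\RR^d,(1+|x|)^{-p}dx\big)$ and $\tau_af(x)=f(x+a)$. Then
$\|\tau_a\|\leq(1+|a|)^p$. The compactly supported continuous functions are
dense and satisfy $\|\tau_af\|=O(|a|^{-p})$. Thus $(\tau_a)$ is a strongly
continuous group to which Proposition \ref{PROPDECAY} applies.

\begin{proposition}\label{PROPSHARP}
Let $0<p<d$ and $\alpha\geq1$. Then $\bigcap_{a\neq0}HC(\tau_{n^\alpha a})$ is
residual in $X_p$ if $p>d-1/\alpha$, and empty if $p\leq d-1/\alpha$.
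\end{proposition}

\begin{proof}
Only the second assertion remains to be proved. Let $p\leq d-1/\alpha$ and
$f\in X_p$. Set $\Phi(g)=\int_{|x|\leq1}|g(x)|\,dx$, a continuous seminorm on
$X_p$, and $v=\mathrm{vol}\,B(0,1)$. The change of variables
$y=x+n^\alpha a$ gives
\[
\int_{1\leq|a|\leq2}\sum_{n\geq1}\Phi(\tau_{n^\alpha a}f)\,da
\leq v\sum_{n\geq1}n^{-\alpha d}
\int_{n^\alpha-1\leq|y|\leq2n^\alpha+1}|f(y)|\,dy.
\]
A given $y$ lies in the domain of integration for at most $(1+|y|)^{1/\alpha}$
values of $n$, and these satisfy $n^\alpha\geq(1+|y|)/4$. The right-hand side
is therefore at most
\[
4^dv\int_{\RR^d}|f(y)|(1+|y|)^{1/\alpha-d}\,dy\leq4^dv\|f\|<+\infty.
\]
So $\Phi(\tau_{n^\alpha a}f)\to0$ for almost every $a$ with $1\leq|a|\leq2$.
For such an $a$, only finitely many $\tau_{n^\alpha a}f$ lie in the nonempty
open set $\{\Phi>1\}$, and $f\notin HC(\tau_{n^\alpha a})$.
\end{proof}

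This has three consequences.
\begin{itemize}
\item For $d-1<p<d$, the group on $X_p$ satisfies the assumption of Theorem
\ref{THMGAP}\,(a) but is not uniformly mixing. Indeed, the thick sequence
$(n^\alpha)$ with $\alpha=1/(d-p)$ has no common hypercyclic vector.
\item For $d\geq2$ and $p=d-1$, we have $\rho_{U,V}(R)=O(R^{1/d})$ and
$\bigcap_{a\neq0}HC(\tau_a)=\varnothing$. So the rate in Theorem
\ref{THMGAP}\,(a) is optimal.
\item For $p=d-1/\alpha>0$ and $\lambda_n=n^\alpha$, we have
$\rho_{U,V}(\kappa L)^d=O(N(L))$ and there is no common hypercyclic vector. So
only the logarithm is in doubt in Theorem \ref{THMGAP}\,(b).
\end{itemize}

\section{Obstructions for thin sequences}\label{SECOBS}

\subsection{Splitting uniformly perfect sets}

We need the following standard fact.

\begin{lemma}\label{LEMSPLIT}
Let $F$ be uniformly perfect, with constants $\gamma$ and $r_*$, and let
$0<\beta\leq\gamma/6$. For all $x\in F$, $r\in(0,r_*]$ and $k\geq1$, the ball
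$\overline B(x,r)$ contains $2^k$ closed balls of radius $\beta^kr$, centered
on $F$, whose mutual distances are at least $\beta^kr$.
\end{lemma}

\begin{proof}
Take $y\in F$ with $\gamma r/2\leq|x-y|\leq r/2$. The balls
$\overline B(x,\beta r)$ and $\overline B(y,\beta r)$ lie in
$\overline B(x,r)$, and their distance is at least
$\gamma r/2-2\beta r\geq\beta r$. This is the case $k=1$. The general case
follows by repeating the operation inside each ball.
\end{proof}

\subsection{Nonexistence of common hypercyclic vectors}

A group is \emph{faithful} if $T_a\neq I$ for all $a\neq0$. The next theorem
extends \cite[Theorem 4.4]{Bay}, which concerns segments and positive lacunary
sequences. We keep the two ideas of that proof, local separation and nested
sets. The nested balls are chosen as in McMullen's absolute game \cite{McM}.

\begin{theorem}\label{THMOBS}
Let $(T_a)_{a\in\RR^d}$ be faithful, let $(\lambda_n)$ be thin and let
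$F\subset\RR^d\setminus\{0\}$ be uniformly perfect. Then
$\bigcap_{a\in F}HC(T_{\lambda_na})=\varnothing$.
\end{theorem}

\begin{proof}
Let $m=\sup_LN(L)$ and $b=\max_{a\in F}|a|$, and let $\gamma,r_*$ be constants
for $F$. Choose integers $\ell,k\geq1$ with $2^{-\ell}\leq\gamma/6$ and
$2^k>m\ell k$. Set
\[
\theta=2^{\ell k},\qquad W=\theta(2b+2),\qquad A=2\theta W+2b.
\]
Suppose that some $f$ belongs to $\bigcap_{a\in F}HC(T_{\lambda_na})$.

If $T_tf=f$, then $T_t$ fixes every point of the dense set
$\{T_af;\ a\in\RR^d\}$, so $T_t=I$ and $t=0$. It follows that $f$ has an open
neighbourhood $U$ with $T_t(U)\cap U=\varnothing$ for $1\leq|t|\leq A$.
Otherwise we could find $f_j\to f$ and $t_j\to t$ with $1\leq|t|\leq A$ and
$T_{t_j}f_j\to f$, which gives $T_tf=f$. The set
$H=\{t\in\RR^d;\ T_tf\in U\}$ therefore satisfies
\begin{equation}\label{EQRETURN}
t,t'\in H\ \textrm{ and }\ |t-t'|\leq A\quad\Longrightarrow\quad|t-t'|<1.
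\end{equation}

Fix $L_0\geq\max(1,W/r_*)$ and, for $j\geq0$, let
\[
L_j=\theta^jL_0,\qquad r_j=W/L_j,\qquad
\Lambda_j=\{\lambda_n;\ L_j\leq|\lambda_n|<L_{j+1}\}.
\]
We construct closed balls $B_0\supset B_1\supset\cdots$ centered on $F$, with
$B_j$ of radius $r_j$, such that
\begin{equation}\label{EQAVOID}
\lambda a\notin H\quad\textrm{for all }\lambda\in\Lambda_j\textrm{ and all }
a\in B_{j+1}\cap F.
\end{equation}
The center of $B_0$ is any point of $F$. Assume that $B_j$ has been chosen.
Let $\Lambda_j'$ be a maximal $1$-separated subset of $\Lambda_j$. Since
$[L_j,L_{j+1})$ is the union of $\ell k$ dyadic ranges,
$\#\Lambda_j'\leq m\ell k<2^k$. For $\mu\in\Lambda_j'$, define
\[
Z_\mu=\{a\in B_j\cap F;\ \lambda a\in H\textrm{ for some }
\lambda\in\Lambda_j\textrm{ with }|\lambda-\mu|<1\}.
\]
Let $a,a'\in Z_\mu$, with corresponding scalars $\lambda,\lambda'$. The
numbers $|\lambda a-\lambda'a'|$ and $|\mu||a-a'|$ differ by at most $2b$. As
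$|\mu||a-a'|\leq2L_{j+1}r_j=2\theta W$, we get
$|\lambda a-\lambda'a'|\leq A$. By \eqref{EQRETURN},
$|\lambda a-\lambda'a'|<1$, and hence
\[
|a-a'|<\frac{2b+1}{L_j}<\frac{2b+2}{L_j}=r_{j+1}.
\]
By Lemma \ref{LEMSPLIT} with $\beta=2^{-\ell}$, the ball $B_j$ contains $2^k$
closed balls of radius $r_{j+1}$, centered on $F$, at mutual distances at
least $r_{j+1}$. Each $Z_\mu$ meets at most one of them. So one of these balls
meets no $Z_\mu$, and we take it as $B_{j+1}$. Every $\lambda\in\Lambda_j$ is
at distance less than $1$ from $\Lambda_j'$, so \eqref{EQAVOID} holds.

By compactness, there is $a\in F\cap\bigcap_jB_j$. By \eqref{EQAVOID},
$T_{\lambda_na}f\notin U$ as soon as $|\lambda_n|\geq L_0$, that is, for all
but finitely many $n$. Since $X$ has no isolated point, the sequence
$(T_{\lambda_na}f)$ is not dense, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMSEQ}]
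We have seen that (i) implies (ii), and
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is clear. A uniformly mixing group is
faithful: if $U,V$ are disjoint nonempty open sets and $a\neq0$, then
$T_a^n(U)$ meets $V$ for large $n$, so $T_a\neq I$. Hence (iv) implies (i) by
Theorem \ref{THMOBS}.
\end{proof}

\begin{remark}
Faithfulness cannot be dropped from Theorem \ref{THMOBS}. Take
$T_{(s,t)}=\tau_s$ on $H(\CC)$, $\lambda_n=2^n$ and $F=\{1\}\times[0,1]$. All
the sequences $(T_{\lambda_na})$, $a\in F$, are equal to the hypercyclic
sequence $(\tau_{2^n})$. This also gives a negative answer to
\cite[Question 4.9]{Bay}.

On the other hand, for real scalars, (iii) implies (i) in Theorem \ref{THMSEQ}
for every group. Indeed, if $T_a=I$ with $a\neq0$, then each set
$\{T_{sa}f;\ s\in\RR\}$ is compact and $HC(T_{\lambda_na})$ is empty. So (iii)
forces the group to be faithful.
\end{remark}

\section{Sequences of geometric growth}\label{SECGEO}

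\subsection{A converse to the obstruction}

We show that a minimal compact set which cannot be covered is uniformly
perfect. Uniformly perfect sets play a comparable role in the theory of the
absolute game; see \cite{BHNS}.

\begin{proposition}\label{PROPMINIMAL}
Assume that $\sigma=\sup_n|\lambda_{n+1}/\lambda_n|$ is finite. Let
$K\subset\RR^d\setminus\{0\}$ be a compact set with no uniformly perfect
subset. Then, for all $\veps\in(0,1)$ and $C\geq1$, some $C$-sparse set
$\veps$-intercepts $K$.
\end{proposition}

\begin{proof}
Choose $b\geq1$ with $K\subset K_b$. For $L>|\lambda_1|$, the first term of
$(\lambda_n)$ with modulus at least $L$ has modulus at most $\sigma L$. We may
thus select terms $\mu_1,\mu_2,\dots$ of the sequence with
\[
|\mu_1|\geq\max(|\lambda_1|,bC),\qquad
2b^2|\mu_n|\leq|\mu_{n+1}|\leq2b^2\sigma|\mu_n|.
\]
Say that a finite set $\mathcal A\subset\NN\times K$ is \emph{admissible} if
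$|x-x'|\geq C/|\mu_n|$ for any two distinct pairs $(n,x),(n,x')\in\mathcal A$
with the same first coordinate. In that case
$\{\mu_nx;\ (n,x)\in\mathcal A\}$ is $C$-sparse. Indeed, for $x,x'\in K$ and
$n<n'$,
\[
|\mu_nx|\geq|\mu_1|/b\geq C\quad\textrm{and}\quad
|\mu_{n'}x'|-|\mu_nx|\geq2b|\mu_n|-b|\mu_n|\geq C.
\]
Call a compact set $F\subset K$ \emph{coverable} if
\[
F\subset\bigcup_{(n,x)\in\mathcal A}B(x,\veps/|\mu_n|)
\]
for some admissible $\mathcal A$. It is enough to prove that $K$ is coverable,
and we suppose that it is not.

An open set containing the intersection of a chain of compact sets contains a
member of the chain. Hence the intersection of a chain of noncoverable compact
sets is noncoverable. By Zorn's lemma, there is a minimal noncoverable compact
set $F\subset K$, and $F\neq\varnothing$. We claim that
\begin{equation}\label{EQANNULUS}
\forall x\in F,\ \forall n\geq1,\ \exists y\in F,\qquad
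\frac{\veps}{|\mu_n|}\leq|x-y|<\frac{2C}{|\mu_n|}.
\end{equation}
Assume that this fails for some $x$ and $n$. Then
$F'=F\setminus B(x,\veps/|\mu_n|)$ is a proper compact subset of $F$, disjoint
from $B(x,2C/|\mu_n|)$. By minimality, $F'$ is covered by means of an
admissible set $\mathcal A$, from which we delete the pairs whose ball misses
$F'$. Any remaining pair of the form $(n,x')$ satisfies
\[
|x-x'|\geq\frac{2C-\veps}{|\mu_n|}\geq\frac{C}{|\mu_n|}.
\]
So $\mathcal A\cup\{(n,x)\}$ is admissible and $F$ is coverable. This
contradiction proves \eqref{EQANNULUS}.

Now let $x\in F$ and $0<r\leq2C/|\mu_1|$. The smallest $n$ with
$2C/|\mu_n|\leq r$ satisfies $r\leq4b^2\sigma C/|\mu_n|$. By
\eqref{EQANNULUS}, there is $y\in F$ with
\[
\frac{\veps}{4b^2\sigma C}\,r\leq|x-y|\leq r.
\]
Thus $F$ is a uniformly perfect subset of $K$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMSET}]
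If $K$ contains a uniformly perfect set, we apply Theorem \ref{THMOBS}, the
group being faithful. Otherwise, write $K$ as a countable union of compact
sets, none of which has a uniformly perfect subset. Given $U$ and $V$, we use
Proposition \ref{PROPMINIMAL} with a constant $C\geq1$ provided by the uniform
mixing property. This shows that each of these compact sets satisfies the
assumption of Lemma \ref{LEMBAIRE}, and the conclusion follows.
\end{proof}

\subsection{Hausdorff dimension}

We can now answer \cite[Question 4.10]{Bay} for uniformly mixing groups.
Dimension zero is sufficient, no positive bound on the dimension is
sufficient, and no bound is necessary.

\begin{corollary}
Let $(T_a)_{a\in\RR}$ have the uniform mixing property and let $q>1$.
\begin{enumerate}[\rm(a)]
\item If $K\subset(0,+\infty)$ is compact and has Hausdorff dimension $0$,
then $\bigcap_{a\in K}HC(T_{q^na})$ is residual.
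\item For each $s\in(0,1]$, there is a compact set $K\subset[1,2]$ of
Hausdorff dimension $s$ such that $\bigcap_{a\in K}HC(T_{q^na})$ is empty.
\item There is a compact set $K\subset[1,2]$ of positive Lebesgue measure such
that $\bigcap_{a\in K}HC(T_{q^na})$ is residual.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Theorem \ref{THMSET}, it suffices to recall why a uniformly perfect set
$F$ has positive dimension. The nested balls of Lemma \ref{LEMSPLIT}, with
$r=r_*$, define a probability measure on $F$ which gives mass $2^{-k}$ to each
ball of generation $k$. A set of diameter less than $\beta^kr_*$ meets at most
one such ball. The mass distribution principle then gives
$\dim_HF\geq\log2/\log(1/\beta)$.

(b) The self-similar subset of $[1,2]$ generated by the two contractions of
ratio $2^{-1/s}$ fixing $1$ and $2$ is uniformly perfect and has dimension
$s$.

(c) By a theorem of Weyl \cite[Chapter 1, Section 4]{KN}, if $(\mu_n)$ is a
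real sequence with $\inf_{n\neq m}|\mu_n-\mu_m|>0$, then $(\mu_na)$ is
uniformly distributed modulo $1$ for almost every $a$. Hence there is a
compact set $K\subset[1,2]$ of positive measure such that $(q^na/C)_n$ is
dense modulo $1$ for all $a\in K$ and all integers $C\geq1$. For
$\veps\in(0,1)$, the set $C\ZZ\setminus\{0\}$ then $\veps$-intercepts $K$. By
compactness, so does a finite subset of it, which is $C$-sparse. We conclude
by Lemma \ref{LEMBAIRE}.
\end{proof}

For a uniformly mixing group, Theorems \ref{THMSEQ} and \ref{THMSET} decide
every $\sigma$-compact set $K$, except when $(\lambda_n)$ is thin with
unbounded ratios and $K$ has no uniformly perfect subset.

\begin{question}
Let $(\lambda_n)$ be thin, with $\sup_n|\lambda_{n+1}/\lambda_n|=+\infty$.
Which geometric condition on a compact set $K$ is equivalent to
$\bigcap_{a\in K}HC(T_{\lambda_na})\neq\varnothing$?
\end{question}

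\end{document}
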